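\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bin}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\prior}{\mathbf{P}}
\allowdisplaybreaks

\title{Impartial selection with arbitrary priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{impartial selection}, $n$ individuals nominate each other, and one of them must be selected so that nobody's nominations affect whether she wins. The \emph{additive approximation} of a mechanism is the number of nominations by which the winner trails the most popular individual. Caragiannis, Christodoulou, and Protopapas showed that a deterministic mechanism, approval voting with default (AVD), has expected additive approximation $\bigO(\ln^2 n)$ when nominations are drawn from a known \emph{a priori popularity} distribution. They asked whether a polylogarithmic guarantee is possible for all distributions with independent voters.

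We show that \emph{every} distribution, however correlated, admits a deterministic impartial mechanism with expected additive approximation $\bigO(\ln n)$. The result follows from a randomized mechanism that needs no prior and has this guarantee on every input; the best previous bound of this kind was $\bigO(n^{2/3}\ln^{1/3}n)$. For a priori popularity distributions, we reduce the guarantee from $\bigO(\ln^2 n)$ to $2+o(1)$, which is optimal up to a constant factor, and we show that the guarantee of AVD itself is $\Theta(\ln n)$. Finally, we construct a distribution on which every impartial mechanism, even a randomized one, has expected additive approximation $\Omega(\ln\ln n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider a community that wants to give an award to one of its own members. Each member nominates any number of the others. The nominations form a directed graph, and ideally the award would go to a node of maximum in-degree. Since the voters are also the candidates, a member who is close to the top may profit from withholding a nomination from a rival. A selection mechanism is \emph{impartial} if this never happens, that is, if the outgoing edges of a node have no effect on whether it wins. The notion is due to Holzman and Moulin~\cite{HM13} and Alon et al.~\cite{AFPT11}. We measure its cost by the \emph{additive approximation}~\cite{CCP22}, the maximum in-degree minus the in-degree of the winner.

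In the worst case, deterministic impartial mechanisms offer no guarantee at all. Cembrano, Fischer, Hannon, and Klimm~\cite{CFHK22} proved that each of them has additive approximation $n-1$ on some graph with $n$ nodes. For randomized mechanisms, the best bound we know of in the literature is $\bigO(n^{2/3}\ln^{1/3}n)$~\cite{CCP22}.

Caragiannis, Christodoulou, and Protopapas~\cite{CCP21} showed that deterministic mechanisms do much better when the graph is drawn from a known \emph{prior}. In their \emph{opinion poll} model, the voters act independently, each according to an arbitrary distribution. In their more restrictive \emph{a priori popularity} model, all edges are independent, and the probability of an edge depends only on the nominee. They analyzed \emph{approval voting with default} (AVD), which selects a clear leader if there is one and a preselected node otherwise. Their main theorem bounds its expected additive approximation by $\bigO(\ln^2 n)$ under a priori popularity. They also proved lower bounds for AVD of $\Omega(\ln n)$ in that model, $\Omega(\sqrt{n\ln n})$ in the opinion poll model, and $\Omega(n)$ for correlated voters. Whether another mechanism has a polylogarithmic guarantee for opinion polls was left open.

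\subsection{Contribution and techniques}

Our main result (Theorem~\ref{thm:main}) is that \emph{every} prior admits a deterministic impartial mechanism with expected additive approximation $\bigO(\ln n)$. This improves the bound in the main theorem of~\cite{CCP21} and removes all of its distributional assumptions. In particular, it answers the question about opinion polls. The mechanism runs in polynomial time and depends on the prior only through one integer offset per node. With random offsets, it needs no prior and has expected additive approximation $\bigO(\ln n)$ on every graph. This is an exponential improvement over the randomized bound of~\cite{CCP22}.

In the a priori popularity model we obtain more. As a warm-up, we show that AVD has guarantee $\bigO(\ln n)$ (Theorem~\ref{thm:avd}), which matches the lower bound of~\cite{CCP21}. We then show that breaking ties consistently in the pairwise comparisons of AVD lowers the guarantee to $2+o(1)$ (Theorem~\ref{thm:constant}).

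A constant guarantee is impossible for general priors: we prove a lower bound of $\Omega(\ln\ln n)$ for all impartial mechanisms (Theorem~\ref{thm:lower}). To our knowledge, this is also the first super-constant lower bound that applies to all randomized impartial mechanisms in the worst case.

The idea behind the main result is to find a small set of contenders whose votes can be discarded. The difficulty is that the contenders must be unable to influence this set. We look for the largest set $S$ whose members are all within $|S|$ of the top \emph{after} the votes of $S$ have been deleted. Because the tolerance grows with the set, this property is preserved under unions, and impartiality follows. Random offsets keep $S$ small by spreading out the top nodes. Large offsets are costly, so their magnitude adapts to the graph, in a way that no single voter can change by much.

For the lower bound, we build a prior in which a node near the top can change its votes so that it becomes indistinguishable from the members of a much larger group. Only one member of that group can win, so the node was unlikely to win before the change either.

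\subsection{Further related work}

For multiplicative approximation, Fischer and Klimm~\cite{FK15} gave an optimal randomized mechanism, and Bousquet et al.~\cite{BNV14} showed that the ratio tends to $1$ as the maximum in-degree grows. Cembrano et al.~\cite{CFK25} study multiplicative guarantees when a possibly wrong prediction of the best node is available. When every node casts a single nomination, additive approximation $\bigO(\sqrt n)$ is achieved by a randomized mechanism~\cite{CCP22} and by a deterministic one~\cite{CFHK22}. Our randomized bound covers that setting as well.

Discarding the votes of potential winners is an established idea. It appears in the sample-and-vote mechanism of~\cite{CCP22}, and Kurokawa et al.~\cite{KLMP15} also build a mechanism around a set of potential winners. Closest to our construction is the twin threshold mechanism of~\cite{CFHK22}. It iteratively deletes the votes of nodes above a fixed threshold, and its guarantee relies on a bound on the out-degrees.

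We also borrow ideas from other areas. Maximizing perturbed counts is standard in differential privacy~\cite{DR14}, and tying the noise to a slowly varying measure of instability is in the spirit of smooth sensitivity~\cite{NRS07}. The conditioning argument in Lemma~\ref{lem:crowd} is familiar from graph decompositions with random shifts~\cite{LS93,MPX13}. The use of the binomial hazard function to bound the probability of near-ties comes from~\cite{CCP21}.

\subsection{Roadmap}

Section~\ref{sec:prelim} contains the definitions and three probabilistic lemmas. Sections~\ref{sec:avd} and~\ref{sec:constant} treat a priori popularity, first for AVD and then for its variant with tie-breaking. The main result is proved in Section~\ref{sec:main}, which uses only Lemma~\ref{lem:crowd} among the earlier statements. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:open} lists open problems.

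\section{Preliminaries}\label{sec:prelim}

Let $N$ be a set of at least two nodes, indexed by integers. A \emph{nomination profile} $\x$ is a directed graph on $N$ without self-loops. We write $x_{ij}=1$ if $i$ votes for $j$ and $x_{ij}=0$ otherwise. The in-degree of $j$ is $d_j(\x)$, and $\Delta(\x)=\max_j d_j(\x)$. For $S\subseteq N$, the profile $\x_{-S}$ is obtained by deleting all outgoing edges of the nodes in $S$. We abbreviate $\x_{-\{i\}}$ to $\x_{-i}$.

A deterministic mechanism $f$ maps each profile to a node. It is \emph{impartial} if $f(\x)=i$ and $\x_{-i}=\x'_{-i}$ together imply $f(\x')=i$. A randomized mechanism is impartial if, for each $i$, the probability that it selects $i$ is a function of $\x_{-i}$. A \emph{prior} $\prior$ is a probability distribution over profiles, and $f$ is \emph{$\alpha$-additive} under $\prior$ if
\[
\E_{\x\sim\prior}\left[\Delta(\x)-d_{f(\x)}(\x)\right]\leq\alpha .
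\]
The mechanism may depend on $\prior$, but it must be impartial on all profiles.

In the \emph{opinion poll} model, the sets of outgoing edges of different nodes are independent. In the \emph{a priori popularity} model, all edges are independent and $\Pr[x_{ij}=1]=p_j$, where $p_j$ is the \emph{popularity} of $j$. The prior is \emph{uniform} if, in addition, all popularities are equal.

\subsection{Tail inequalities}

We write $\bin(n,p)$ for the binomial distribution. Our first tool is standard; see, e.g.,~\cite{BLM13}.

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
Let $B\sim\bin(n,p)$ and $v=np(1-p)$. For every $s>0$,
\[
\Pr[|B-np|\geq s]\leq 2\exp\left(-\frac{s^2}{2v+2s/3}\right).
\]
\end{lemma}

The next lemma bounds the probability that many independent variables are close to their maximum.

\begin{lemma}\label{lem:crowd}
Let $Y_1,\dots,Y_m$ be independent integer-valued random variables with maximum $Y^*$. Let $u$ be a positive integer, $\eta\geq0$, and $H\in\mathbb{R}\cup\{\infty\}$. Suppose that
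\[
\Pr[h\leq Y_j<h+u]\leq\eta\cdot\Pr[Y_j\geq h]
\]
for every $j$ and every integer $h\leq H$. Then, for every integer $k\geq1$,
\[
\Pr\left[Y^*\leq H\text{ and at least $k+1$ of the variables exceed }Y^*-u\right]\leq\eta^k .
\]
\end{lemma}

\begin{proof}
We may assume that $k<m$. Order the variables by decreasing value, breaking ties by index. Fix a set $A$ of $k$ indices and condition on the values of the variables outside $A$. Let $\tau$ be the largest of these values. For each $j\in A$ there is $h_j\in\{\tau,\tau+1\}$ such that $Y_j$ precedes all variables outside $A$ exactly when $Y_j\geq h_j$. So $A$ occupies the first $k$ positions with conditional probability $\prod_{j\in A}\Pr[Y_j\geq h_j]$.

If $A$ occupies these positions and the event in the statement holds, then $\tau>Y^*-u$. Hence $h_j\leq Y_j<h_j+u$ and $h_j\leq H$ for all $j\in A$. This has conditional probability at most $\eta^k\prod_{j\in A}\Pr[Y_j\geq h_j]$. We remove the conditioning and sum over $A$. The lemma follows because exactly one set occupies the first $k$ positions.
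\end{proof}

The third lemma is a variant of the hazard function estimate in~\cite{CCP21}.

\begin{lemma}\label{lem:hazard}
Let $B\sim\bin(n,p)$, $\mu=np$, $v=np(1-p)>0$, and $s\geq\sqrt v$. For every integer $h\leq\mu+s$,
\[
\Pr[B=h]\leq\frac{8s}{v}\cdot\Pr[B\geq h].
\]
\end{lemma}

\begin{proof}
We may assume that $h\geq0$ and $8s<v$. In particular, $2s<\min\{\mu,n-\mu\}$. Let $m=\lfloor v/(4s)\rfloor$, so that $m\leq s$. For every integer $y$ with $h\leq y<h+m$ we have $y+1\leq\mu+2s$, and therefore
\[
\frac{\Pr[B=y+1]}{\Pr[B=y]}=\frac{n-y}{n-\mu}\cdot\frac{\mu}{y+1}
\geq\left(1-\frac{2s}{n-\mu}\right)\left(1-\frac{2s}{\mu}\right)\geq1-\frac{2s}{v}.
\]
The last inequality uses $1/\mu+1/(n-\mu)=1/v$. Since $(1-2s/v)^m\geq1-2sm/v\geq1/2$, each of the values $h,\dots,h+m$ has probability at least $\Pr[B=h]/2$. There are $m+1\geq v/(4s)$ such values.
\end{proof}

\section{Warming up: a tight bound for AVD}\label{sec:avd}

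We first recall the mechanism of~\cite{CCP21}. Fix a default node $t$. Node $i$ \emph{beats} node $j\neq i$ if $i$ has strictly higher in-degree than $j$ in $\x_{-\{i,j,t\}}$; one of the two nodes may be $t$. AVD selects the node that beats all others if there is one, and selects $t$ otherwise.

\begin{theorem}\label{thm:avd}
In the a priori popularity model, AVD with a most popular node as the default is $\bigO(\ln n)$-additive.
\end{theorem}

In this section and the next, we take $|N|=n+1$ with $n$ large. The in-degrees $d_j(\x)\sim\bin(n,p_j)$ are then independent. Let $\mu_j=np_j$, $v_j=np_j(1-p_j)$, and $\gamma_j=\mu_t-\mu_j\geq0$. Note that $|v_j-v_t|\leq\gamma_j$. Define
\[
W=4\sqrt{v_t\ln n}+40\ln n
\qquad\text{and}\qquad
R=\{j\in N:\gamma_j\leq5W\}.
\]
Let $G$ be the event that $|d_j(\x)-\mu_j|\leq W+\gamma_j/2$ for every node $j$.

\begin{lemma}\label{lem:good}
We have $\Pr[\overline G]\leq2(n+1)/n^4$. If $G$ holds, then $\Delta(\x)\leq\mu_t+W$, $\Delta(\x)-d_t(\x)\leq2W$, and every node of in-degree at least $\Delta(\x)-3$ belongs to $R$.
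\end{lemma}

\begin{proof}
Fix $j$ and let $s=W+\gamma_j/2$. Then $v_j\leq v_t+2s$, and so
\[
2v_j+2s/3\leq2v_t+5s\leq\max\{4v_t,10s\}\leq\frac{s^2}{4\ln n}.
\]
Lemma~\ref{lem:bernstein} and the union bound give the first claim. If $G$ holds, then $d_t(\x)\geq\mu_t-W$ and $d_j(\x)\leq\mu_t+W-\gamma_j/2$ for all $j$. This gives the two bounds on $\Delta(\x)$. It also shows that $d_j(\x)\geq\Delta(\x)-3$ implies $\gamma_j\leq4W+6\leq5W$.
\end{proof}

For $k\geq 1$, let $C_k$ be the event that at least $k+1$ nodes have in-degree at least $\Delta(\x)-3$.

\begin{lemma}\label{lem:near-ties}
If $v_t\geq10^4\ln n$, then $W\leq4.4\sqrt{v_t\ln n}$ and $\Pr[G\cap C_k]\leq\big(2000\sqrt{(\ln n)/v_t}\big)^k$.
\end{lemma}

\begin{proof}
The bound on $W$ is immediate, and it implies $5W\leq v_t/2$. Hence $v_t/2\leq v_j\leq3v_t/2$ for $j\in R$. For $j\in R$ and an integer $h\leq\mu_t+W$, we have $h+3\leq\mu_j+7W$. Applying Lemma~\ref{lem:hazard} with $s=7W$ to the values $h,\dots,h+3$, we get
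\[
\Pr[h\leq d_j(\x)<h+4]\leq\frac{448W}{v_t}\Pr[d_j(\x)\geq h]\leq2000\sqrt{\frac{\ln n}{v_t}}\Pr[d_j(\x)\geq h].
\]
Now apply Lemma~\ref{lem:crowd} to the in-degrees of the nodes in $R$, with $u=4$ and $H=\mu_t+W$. By Lemma~\ref{lem:good}, the event bounded there contains $G\cap C_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avd}]
A comparison ignores at most two incoming edges of each of the two nodes. So a node that beats all others has in-degree at least $\Delta(\x)-2$. If there is no such node, then a node of maximum in-degree fails to beat some other node $j$. In that case $d_j(\x)\geq\Delta(\x)-2$, and $C_1$ holds. By Lemma~\ref{lem:good}, the expected additive approximation is at most
\[
2+n\Pr[\overline G]+2W\Pr[G\cap C_1]=2+o(1)+2W\Pr[G\cap C_1].
\]
If $v_t<10^4\ln n$, then $W\leq440\ln n$. Otherwise, Lemma~\ref{lem:near-ties} gives $W\Pr[G\cap C_1]\leq8800\ln n$.
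\end{proof}

\section{A priori popularity and AVD with tie-breaking}\label{sec:constant}

AVD falls back on the default as soon as two nodes tie at the top. We now remove this weakness. The \emph{ranking} of a profile orders the nodes by decreasing in-degree, with ties going to the lower index. Its first node is the \emph{leader}. Node $i$ \emph{defeats} node $j\neq i$ if $i$ precedes $j$ in the ranking of $\x_{-\{i,j,t\}}$. Thus, in every pair, exactly one node defeats the other. \emph{AVD with tie-breaking} selects the node that defeats all others if there is one, and selects $t$ otherwise.

The outgoing edges of $t$ are never used. A node $i\neq t$ wins exactly when it defeats all others, and these comparisons do not use its outgoing edges. Hence the mechanism is impartial.

\begin{theorem}\label{thm:constant}
In the a priori popularity model, AVD with tie-breaking and a most popular node as the default is $(2+o(1))$-additive. The $o(1)$ term is uniform over all choices of popularities.
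\end{theorem}

We keep the notation of Section~\ref{sec:avd}. Let $F$ be the event that $\Delta(\x)\geq3$ and no node defeats all others. A node that defeats all others has in-degree at least $\Delta(\x)-2$, so outside $F$ the additive approximation is at most $2$. By Lemma~\ref{lem:good}, its expectation is at most
\begin{equation}\label{eq:constant}
2+o(1)+2W\Pr[G\cap F].
\end{equation}
We bound $\Pr[G\cap F]$ in three regimes. When the variance is large, we use the fact that $F$ requires three nodes near the top.

\begin{lemma}\label{lem:large}
If $v_t\geq\ln^4n$, then $\Pr[G\cap F]=\bigO((\ln n)/v_t)$.
\end{lemma}

\begin{proof}
Suppose that $F$ holds, and let $i$ have maximum in-degree. Some node $j$ defeats $i$, and some node $j'$ defeats $j$. These three nodes are distinct. Whenever one node defeats another, its in-degree in $\x_{-t}$ is at most $1$ below that of the other. Since $d_i(\x_{-t})\geq\Delta(\x)-1$, all three nodes have in-degree at least $\Delta(\x)-3$. So $F\subseteq C_2$, and Lemma~\ref{lem:near-ties} applies.
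\end{proof}

When the variance is small, near-ties may be common. However, the leader can be defeated only if one specific edge is present and the reverse edge is absent.

\begin{lemma}\label{lem:upset}
Let $\y$ be obtained from $\x$ by letting $t$ vote either for everybody else or for nobody. Let $i$ be the leader of $\y$, and suppose that $j$ defeats $i$. Then $y_{ji}=1$ and $y_{ij}=0$. Moreover, $j$ would be the leader of $\y$ if its in-degree were increased by $1$.
\end{lemma}

\begin{proof}
Either $t\in\{i,j\}$ or $y_{ti}=y_{tj}$. In both cases,
\[
d_j(\x_{-\{i,j,t\}})-d_i(\x_{-\{i,j,t\}})=d_j(\y)-d_i(\y)+(y_{ji}-y_{ij}).
\]
Node $i$ precedes $j$ in $\y$ and follows it in $\x_{-\{i,j,t\}}$, under the same tie-breaking rule. So $y_{ji}-y_{ij}=1$, and adding $1$ to $d_j(\y)$ puts $j$ ahead of $i$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $v_t<\ln^4n$ and $p_t\geq1/2$, then $\Pr[G\cap F]=\bigO((\ln^4n)/n)$.
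\end{lemma}

\begin{proof}
For $j\in R$ we have $n(1-p_j)\leq2v_t+5W=\bigO(\ln^4n)$. Hence $\varepsilon=\max_{j\in R}(1-p_j)/p_j$ is $\bigO((\ln^4n)/n)$.

Let $\y$ be obtained from $\x$ by letting $t$ vote for everybody else. Note that $\y$ determines who defeats whom. If $G\cap F$ holds, the leader $i$ of $\y$ is defeated by some $j$. By Lemma~\ref{lem:upset},
\[
d_j(\x)\geq d_j(\y)-1\geq\Delta(\y)-2\geq\Delta(\x)-2,
\]
so $j\in R$ by Lemma~\ref{lem:good}.

For each value of $\y$ whose leader $i$ is defeated by a node of $R$, fix one such node $j$ and add the edge $(i,j)$. This edge is absent by Lemma~\ref{lem:upset}. In particular, $i\neq t$, so it is one of the random edges of $\y$. In the new profile, $j$ is first and $i$ is second. The added edge can therefore be recovered, and the map is injective. Each value has probability at most $\varepsilon$ times that of its image. Summing over the values gives $\Pr[G\cap F]\leq\varepsilon$.
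\end{proof}

\begin{lemma}\label{lem:sparse}
If $v_t<\ln^4n$ and $p_t<1/2$, then $\Pr[G\cap F]=\bigO((\ln^8n)/\sqrt n)$.
\end{lemma}

\begin{proof}
Let $\y=\x_{-t}$ and $H=\mu_t+W$. Since $\mu_t\leq2v_t$, we have $H=\bigO(\ln^4n)$. Call $j\neq t$ a \emph{challenger} if $1\leq d_j(\y)\leq H$ and $j$ is not the leader of $\y$, but would be if its in-degree were increased by $1$. If $G\cap F$ holds, the leader of $\y$ has in-degree between $2$ and $H$ in $\y$. By Lemma~\ref{lem:upset}, it then receives a vote from a challenger.

Let $X$ be the number of challengers. A node $j$ with $p_j\leq n^{-3/2}$ is a challenger with probability at most $\Pr[d_j(\y)\geq1]\leq n^{-1/2}$. For any other $j\neq t$, we use $d_j(\y)\sim\bin(n-1,p_j)$. For integers $1\leq h\leq H$,
\[
\frac{\Pr[d_j(\y)=h]}{\Pr[d_j(\y)=h+1]}=\frac{(h+1)(1-p_j)}{(n-1-h)p_j}\leq4H\sqrt n .
\]
The in-degrees in $\y$ are independent. Conditioning on those of the other nodes, we obtain
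\[
\Pr[j\text{ is a challenger}]\leq4H\sqrt n\cdot\Pr[j\text{ is the leader}].
\]
There is only one leader, so $\E[X]\leq(4H+1)\sqrt n$.

Now condition on all in-degrees in $\y$. They determine the leader $i$ and the challengers. The set of nodes voting for $i$ is a uniformly random subset of $N\setminus\{i,t\}$ of size $d_i(\y)$. If $d_i(\y)\leq H$, it contains a challenger with probability at most $HX/(n-1)$. Hence $\Pr[G\cap F]\leq H\,\E[X]/(n-1)=\bigO(H^2/\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
If $v_t\geq\ln^4n$, Lemmas~\ref{lem:near-ties} and~\ref{lem:large} give
\[
W\Pr[G\cap F]=\bigO\left(\frac{\ln^{3/2}n}{\sqrt{v_t}}\right)=\bigO\left(\frac{1}{\sqrt{\ln n}}\right).
\]
Otherwise $W=\bigO(\ln^{5/2}n)$, and Lemmas~\ref{lem:dense} and~\ref{lem:sparse} give $W\Pr[G\cap F]=o(1)$. The theorem follows from~\eqref{eq:constant}.
\end{proof}

The bound is optimal up to a constant factor, by the usual two-node argument~\cite{AFPT11,CCP21}. Under the uniform prior with popularity $1/(n(n+1))$, the profile has exactly one edge with probability at least $1/e$. An impartial mechanism cannot select both $j$ when the only edge is $(i,j)$ and $i$ when the only edge is $(j,i)$, as both nodes would then win when the two edges are present together. So no deterministic impartial mechanism is better than $1/(2e)$-additive under this prior.

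\section{Arbitrary priors and the shortlist mechanism}\label{sec:main}

From now on, $|N|=n$. We define a deterministic mechanism $f_\z$, the \emph{shortlist mechanism}, for each vector $\z=(z_j)_{j\in N}$ of non-negative integer \emph{offsets}.

A \emph{scale} is a power of two $k\in\{1,2,4,\dots\}$ with $k\leq4n$. The \emph{score} and the \emph{deficit} of node $j$ at scale $k$ are
\[
s^k_j(\x)=d_j(\x)+100kz_j
\qquad\text{and}\qquad
\delta^k_j(\x)=\max_{i\in N}s^k_i(\x)-s^k_j(\x).
\]
Let $g_k(\x)$ be the $(k+1)$-th smallest of the $n$ deficits at scale $k$, counted with multiplicity, and let $g_k(\x)=\infty$ if $k\geq n$. Thus at most $k$ nodes have deficit below $g_k(\x)$ at scale $k$. We call scale $k$ \emph{crowded} if $g_k(\x)<100k$. The \emph{radius} of the profile is
\[
r(\x)=\max\Big\{25,\ \max_k\big(100k-g_k(\x)\big)\Big\},
\]
and the \emph{lag} of node $j$ is
\[
\lambda_j(\x)=\min_k\ \max\big\{\delta^k_j(\x),\ 25k-r(\x),\ r(\x)-50k\big\}.
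\]
In both formulas, $k$ ranges over the scales.

The radius is large only if a large scale is crowded, and it determines which scale is used. Indeed, lags are non-negative, and $\lambda_j(\x)=0$ exactly when $j$ has the highest score at a scale $k$ with $25k\leq r(\x)\leq50k$. Since $25\leq r(\x)\leq100n$, such a scale always exists. So every profile has a node of lag $0$. The \emph{shortlist} of $\x$ is
\[
\Lambda(\x)=\{j\in N:\lambda_j(\x)\leq r(\x)/4\}.
\]
On input $\x$, the mechanism $f_\z$ proceeds as follows.
\begin{enumerate}
\item Set $T=\Lambda(\x)$.
\item While some $j\in T$ has $\lambda_j(\x_{-T})>|T|$, remove the lowest-indexed such node from $T$. Denote the final set by $S(\x)$.
\item Select the lowest-indexed node $w\in N$ with $\lambda_w(\x_{-S(\x)})=0$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $\z$, the shortlist mechanism $f_\z$ is impartial and runs in polynomial time. If the offsets are independent with $\Pr[z_j=h]=2^{-h-1}$ for $h=0,1,\dots$, then for every profile $\x$,
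\begin{equation}\label{eq:main}
\E_\z\left[\Delta(\x)-d_{f_\z(\x)}(\x)\right]\leq900(\log_2n+3).
\end{equation}
Consequently, for every prior there is a vector $\z$ such that the deterministic impartial mechanism $f_\z$ is $900(\log_2n+3)$-additive.
\end{theorem}

We have not optimized the constants. In the next five lemmas, $\z$ is arbitrary and fixed. The first two say that radii and lags change slowly and that the shortlist is short.

\begin{lemma}\label{lem:lipschitz}
For every profile $\x$, all sets $S\subseteq T\subseteq N$, and every node $j$,
\[
|r(\x_{-S})-r(\x_{-T})|\leq|T\setminus S|
\qquad\text{and}\qquad
|\lambda_j(\x_{-S})-\lambda_j(\x_{-T})|\leq|T\setminus S|.
\]
\end{lemma}

\begin{proof}
It suffices to consider deleting the outgoing edges of one node. Each score then drops by $0$ or $1$, and so does the highest score at each scale. Hence each deficit changes by at most $1$. This property is preserved by order statistics, maxima, and minima. So it holds in turn for each finite $g_k$, for $r$, and for $\lambda_j$.
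\end{proof}

\begin{lemma}\label{lem:short}
For every profile $\x$, we have $|\Lambda(\x)|\leq r(\x)/10$.
\end{lemma}

\begin{proof}
Write $r=r(\x)$. For each $j\in\Lambda(\x)$ there is a scale $k$ with $\delta^k_j(\x)\leq r/4$, $25k\leq5r/4$, and $50k\geq3r/4$. For such a scale, the definition of the radius gives
\[
g_k(\x)\geq100k-r\geq r/2>r/4.
\]
So at most $k$ nodes enter the shortlist through scale $k$. The scales involved are distinct powers of two, each at most $r/20$. Their sum is at most $r/10$.
\end{proof}

Call a set $S$ \emph{admissible} for $\x$ if
\[
|S|\leq r(\x_{-S})/4
\qquad\text{and}\qquad
\lambda_j(\x_{-S})\leq|S|\ \text{ for all }j\in S.
\]
Admissibility depends only on $\x_{-S}$, so the members of $S$ have no influence on it. The first condition holds for every $T\subseteq\Lambda(\x)$, because Lemmas~\ref{lem:lipschitz} and~\ref{lem:short} give
\begin{equation}\label{eq:size}
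r(\x_{-T})\geq r(\x)-|T|\geq9|T|.
\end{equation}
The next lemma is the key to impartiality.

\begin{lemma}\label{lem:largest}
The set $S(\x)$ is admissible for $\x$ and contains every set that is admissible for $\x$.
\end{lemma}

\begin{proof}
The set $S(\x)$ is admissible by~\eqref{eq:size} and the stopping condition of step~2.

Let $S$ be any admissible set. By definition, $S\subseteq\Lambda(\x_{-S})$, so Lemma~\ref{lem:short} gives $r(\x_{-S})\geq10|S|$. By Lemma~\ref{lem:lipschitz}, $r(\x)\geq9|S|$, and every $j\in S$ has $\lambda_j(\x)\leq2|S|\leq r(\x)/4$. Hence $S\subseteq T$ after step~1. As long as $S\subseteq T$, every $j\in S$ satisfies
\[
\lambda_j(\x_{-T})\leq\lambda_j(\x_{-S})+|T\setminus S|\leq|S|+|T\setminus S|=|T|.
\]
So step~2 never removes a member of $S$.
\end{proof}

\begin{lemma}\label{lem:impartial}
The mechanism $f_\z$ is impartial.
\end{lemma}

\begin{proof}
Let $S=S(\x)$ and $w=f_\z(\x)$. We first show that $w\in S$. Suppose not, and let $T=S\cup\{w\}$. Since $\lambda_w(\x_{-S})=0$, we have $\lambda_w(\x)\leq|S|\leq r(\x)/10$. So $T\subseteq\Lambda(\x)$, and~\eqref{eq:size} applies. Moreover, every $j\in T$ has $\lambda_j(\x_{-S})\leq|S|$, and hence $\lambda_j(\x_{-T})\leq|S|+1=|T|$. Thus $T$ is admissible, which contradicts Lemma~\ref{lem:largest}.

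Now let $\x'$ differ from $\x$ only in the outgoing edges of $w$, and let $S'=S(\x')$. A set that contains $w$ is admissible for $\x$ if and only if it is admissible for $\x'$. Applying this to $S$, we get $S\subseteq S'$ from Lemma~\ref{lem:largest}. In particular, $w\in S'$, and the same argument gives $S'\subseteq S$. Hence $\x'_{-S'}=\x_{-S}$, and step~3 selects $w$ on input $\x'$ as well.
\end{proof}

We turn to the approximation guarantee. Let $Z=\max_jz_j$.

\begin{lemma}\label{lem:loss}
For every profile $\x$, we have $\Delta(\x)-d_{f_\z(\x)}(\x)\leq r(\x)\cdot(0.1+4.4Z)$.
\end{lemma}

\begin{proof}
Let $S=S(\x)$, so that $|S|\leq r(\x)/10$. The winner $w$ has the highest score in $\x_{-S}$ at a scale $k$ with $25k\leq r(\x_{-S})\leq1.1\,r(\x)$. If $i$ has maximum in-degree in $\x$, then
\[
d_w(\x)+100kZ\geq s^k_w(\x_{-S})\geq s^k_i(\x_{-S})\geq\Delta(\x)-|S|.
\]
The lemma follows since $100k\leq4.4\,r(\x)$.
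\end{proof}

\begin{lemma}\label{lem:moments}
For every profile $\x$, the random offsets of Theorem~\ref{thm:main} satisfy $\E_\z[r(\x)^2]\leq200^2$ and $\E_\z[Z^2]\leq(\log_2n+3)^2$.
\end{lemma}

\begin{proof}
Fix a scale $k$. The scores $s^k_j(\x)$ are independent, and an interval $[h,h+100k)$ contains at most one possible value of each. Since $\Pr[z_j=m]=\frac12\Pr[z_j\geq m]$ for all integers $m\geq0$, the hypothesis of Lemma~\ref{lem:crowd} holds with $u=100k$, $\eta=1/2$, and $H=\infty$. So scale $k$ is crowded with probability at most $2^{-k}$. Let $K$ be the largest crowded scale, or $K=1$ if there is none. Then $r(\x)\leq100K$, and
\[
\E[K^2]\leq1+\sum_{k\in\{2,4,8,\dots\}}k^22^{-k}<4.
\]

For the second claim, write $z_j=\lfloor\xi_j/\ln2\rfloor$, where the $\xi_j$ are independent exponential variables of mean $1$. Their maximum has mean $\sum_{i=1}^n1/i\leq\ln n+1$ and variance $\sum_{i=1}^n1/i^2\leq2$. Its second moment is thus at most $(\ln n+2)^2$. The claim follows since $2/\ln2<3$.
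\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Impartiality is Lemma~\ref{lem:impartial}. There are $\bigO(\ln n)$ scales and step~2 removes at most $n$ nodes, so the running time is polynomial in $n$ and the encoding length of $\z$. By Lemmas~\ref{lem:loss} and~\ref{lem:moments} and the Cauchy--Schwarz inequality, the left-hand side of~\eqref{eq:main} is at most
\[
0.1\cdot200+4.4\cdot200\,(\log_2n+3)\leq900(\log_2n+3).
\]
Finally, given a prior $\prior$, take the expectation of~\eqref{eq:main} over $\x\sim\prior$ and exchange the two expectations. Some fixed $\z$ does at least as well as the average.
\end{proof}

Good offsets can be found with only sample access to the prior. By Markov's inequality, a random $\z$ gives a $1800(\log_2n+3)$-additive mechanism with probability at least $1/2$. The additive approximation always lies in $[0,n]$, so polynomially many sample profiles estimate its expectation to within $1$ with high probability. The designer can thus try several vectors and fix the best one before any vote is cast.

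\section{A lower bound for arbitrary priors}\label{sec:lower}

We now show that the constant guarantee of Theorem~\ref{thm:constant} does not extend to all priors.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is a prior on $n$ nodes under which every impartial mechanism, deterministic or randomized, has expected additive approximation $\Omega(\ln\ln n)$.
\end{theorem}

Let $L$ be the largest integer with $L\cdot3^{L+1}\leq\log_2n$. Then $L=\Theta(\ln\ln n)$, and we may assume that $L\geq4$. Let $\theta=2^{-L}$. For $c=1,\dots,L$, define
\[
a_c=\theta^{3^c},\qquad A_c=a_1a_2\cdots a_c=\theta^{(3^{c+1}-3)/2},\qquad n_c=\theta^2/A_c .
\]
Each $n_c$ is an integer, and $n_1=2^L$. We designate $m=n_1+\dots+n_L$ nodes as \emph{candidates} and call the others \emph{auxiliary}. With $M=2^{L\cdot3^{L+1}/2}$, we have $m\leq LM$, and so $2m+3L\leq5LM\leq M^2\leq n$. Hence there are at least $m+3L$ auxiliary nodes.

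For a vector $\beta\in(0,1)^L$, the prior $\prior_\beta$ generates a profile as follows.
\begin{itemize}
\item Each candidate $j$ draws a \emph{class} $c_j$, which equals $c$ with probability $n_c/m$. It also draws a \emph{bonus} $h_j$, which is a sum of $L$ Bernoulli variables with parameters $\beta_1,\dots,\beta_L$. All these draws are independent. The \emph{level} of $j$ is $\ell_j=2c_j-h_j$.
\item Given these draws, each ordered pair $(i,j)$ of distinct candidates draws an independent Bernoulli variable $b_{ij}$ with parameter $a_{c_i}$. Candidate $i$ votes for $j$ exactly when $b_{ij}=0$.
\item Each candidate $j$ receives votes from the first
\begin{equation}\label{eq:aux}
\sigma_j=2L-\ell_j+\sum_{i\neq j}b_{ij}
\end{equation}
auxiliary nodes, where the sum is over candidates. There are no other edges.
\end{itemize}
The last step is possible since $0\leq\sigma_j\leq m+3L$. Auxiliary nodes have in-degree $0$, and candidate $j$ has in-degree
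\begin{equation}\label{eq:degree}
d_j(\x)=m-1+2L-\ell_j .
\end{equation}
We write $\Pr_\beta$ for probabilities in this experiment. The prior in Theorem~\ref{thm:lower} is $\prior_a$, where $a=(a_1,\dots,a_L)$.

The point of the construction is that, once the votes of a candidate $q$ are hidden, the variables $b_{qj}$ cannot be told apart from the summands of the bonuses. Their parameters can therefore be exchanged.

\begin{lemma}\label{lem:swap}
Let $1\leq c<\ell\leq L$, and let $a'$ be obtained from $a$ by replacing its $\ell$-th entry with $a_c$. Let $q$ be a candidate with $\Pr_a[c_q=c,\ \ell_q=\ell]>0$. Then the distribution of $\x_{-q}$ under $\prior_a$ given $(c_q,\ell_q)=(c,\ell)$ equals its distribution under $\prior_{a'}$ given $(c_q,\ell_q)=(\ell,\ell)$.
\end{lemma}

\begin{proof}
For each candidate $j\neq q$, let $u_j=h_j+b_{qj}$. In both conditional experiments,~\eqref{eq:aux} reads
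\[
\sigma_q=2L-\ell+\sum_{i\neq q}b_{iq}
\qquad\text{and}\qquad
\sigma_j=2L-2c_j+u_j+\sum_{i\neq j,q}b_{ij}\quad(j\neq q).
\]
So in both, $\x_{-q}$ is the same function of the classes $c_j$ with $j\neq q$, the variables $b_{ij}$ with $i\neq q$, and the variables $u_j$. The first two families have the same joint distribution in the two experiments. The $u_j$ are independent of these families and of each other. In both experiments, each $u_j$ is a sum of $L+1$ independent Bernoulli variables whose parameters are $a_1,\dots,a_L,a_c$ in some order.
\end{proof}

Fix an impartial mechanism.

\begin{lemma}\label{lem:type}
Let $1\leq c<\ell\leq L$. Under $\prior_a$, the winner is a candidate of class $c$ and level $\ell$ with probability at most $2\theta^3$.
\end{lemma}

\begin{proof}
We may assume that this combination of class and level has positive probability. For each candidate $q$, let $\pi_q=\Pr_a[q\text{ wins}\mid c_q=c,\ \ell_q=\ell]$. The probability in the statement is at most $\frac{n_c}{m}\sum_q\pi_q$.

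By impartiality and Lemma~\ref{lem:swap}, we also have $\pi_q=\Pr_{a'}[q\text{ wins}\mid c_q=\ell,\ \ell_q=\ell]$. A candidate of class $\ell$ has level $\ell$ when its bonus is $\ell$. Considering the outcome in which exactly the first $\ell$ summands equal $1$, we get
\[
\Pr\nolimits_{a'}[h_q=\ell]\geq A_{\ell-1}\,a_c\prod_{i>\ell}(1-a_i)\geq\frac{A_{\ell-1}\,a_c}{2}.
\]
There is only one winner under $\prior_{a'}$, so
\[
1\geq\sum_q\Pr\nolimits_{a'}[c_q=\ell,\ \ell_q=\ell]\cdot\pi_q\geq\frac{n_\ell}{m}\cdot\frac{A_{\ell-1}\,a_c}{2}\sum_q\pi_q .
\]
Using $a_\ell\leq a_{c+1}$, we conclude that
\[
\frac{n_c}{m}\sum_q\pi_q\leq\frac{2n_c}{n_\ell A_{\ell-1}a_c}=\frac{2a_\ell}{A_ca_c}\leq2\theta^{(3^c+3)/2}\leq2\theta^3. \qedhere
\]
\end{proof}

Lemma~\ref{lem:type} does not cover candidates whose level is at most their class. These are unlikely to exist.

\begin{lemma}\label{lem:rare}
Under $\prior_a$, the probability that some candidate $j$ has $\ell_j\leq c_j$ is at most $L2^{-L}$.
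\end{lemma}

\begin{proof}
The condition is equivalent to $h_j\geq c_j$. Since the $a_i$ are decreasing, $\Pr_a[h_j\geq c]\leq\binom LcA_c\leq2^LA_c$. The expected number of such candidates is therefore at most $\sum_cn_c2^LA_c=L2^L\theta^2=L2^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:type} and~\ref{lem:rare}, the winner is a candidate of level at most $L$ with probability at most $L^2\theta^3+L2^{-L}$. Class $1$ is empty with probability $(1-n_1/m)^m\leq\exp(-2^L)$. For $L\geq4$, these bounds sum to less than $1/2$.

So, with probability at least $1/2$, some candidate has level at most $2$, while the winner is auxiliary or has level at least $L+1$. By~\eqref{eq:degree}, the additive approximation is then at least $L-1$. Its expectation is at least $(L-1)/2=\Omega(\ln\ln n)$.
\end{proof}

\section{Open problems}\label{sec:open}

For a priori popularity, the best possible guarantee is now determined up to a constant factor. For arbitrary priors, and for randomized mechanisms in the worst case, a gap remains between $\Omega(\ln\ln n)$ and $\bigO(\ln n)$. The logarithm in our upper bound comes entirely from the largest offset; the expected number of nodes whose votes are discarded is constant.

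The auxiliary voters in Section~\ref{sec:lower} are strongly correlated, so our lower bound does not apply to opinion polls. It is open whether a constant guarantee is possible when the voters are independent.

Finally, the mechanism of Section~\ref{sec:constant} only needs to know a most popular node, whereas the offsets of Section~\ref{sec:main} are found by sampling. It would be interesting to derive good offsets deterministically from a simple statistic of an opinion poll, such as the expected in-degrees.

\end{document}
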